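# Martin Boundaries of Differential Posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the Young and Young–Fibonacci lattices, all points of the Martin boundary are indecomposable, and a natural flow contracts the boundary to the Plancherel function. We show that no such picture holds for $r$-differential posets in general. One explicit differential poset has every metrizable Choquet simplex as the trace simplex of a simple quotient of its algebra. Another has a disconnected Martin boundary which the flow does not preserve. This answers a question of Goodman and Kerov in the negative for large even $r$. Both results rest on a characterization of the graphs of bounded degree which are order ideals of differential posets. For $r=1$ we prove a contrasting result: every proper ideal grows polynomially, and obeys a bound on its Plancherel measure which the Young lattice attains.

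**Contents**

§1. Introduction
§2. Differential posets
§3. Harmonic functions and traces
§4. Ideals of 1-differential posets
§5. The embedding theorem
§6. A universal differential poset
§7. A disconnected Martin boundary
§8. Concluding remarks
Appendix
References

## §1. Introduction

Differential posets were introduced by R. Stanley [St] and S. Fomin [F1]. They are the graded graphs whose up and down operators satisfy $DU-UD=rI$. This relation alone yields much of the combinatorics of the Young lattice $\mathbb Y$, including the Plancherel measure and a Robinson–Schensted correspondence. Our subject is how much of the asymptotic character theory of $\mathbb Y$ it yields.

The classical examples suggest a uniform answer. For $\mathbb Y$, the Martin boundary is the Thoma simplex, and all its points are indecomposable [Th], [VK2]. F. Goodman and S. Kerov [GK] computed the Martin boundary of the Young–Fibonacci lattice $\mathbb{YF}$ and conjectured that its points are indecomposable too. A. Gnedin and Kerov [GnK] proved this for the Plancherel point, and I. Bochkov and V. Evtushevsky [BE] proved it in full. Evtushevsky [Ev] extended these results to the $r$-differential Fibonacci lattices.

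Goodman and Kerov also defined a flow which contracts the harmonic functions on a differential poset to the Plancherel function. It preserves the Martin boundaries of $\mathbb Y$ and $\mathbb{YF}$. They asked whether it does so in general [GK, §3].

We show that for large $r$ there is no general theorem of Thoma type. The indecomposable harmonic functions of a single differential poset include the ergodic measures of all binary subshifts. Moreover, the Martin boundary can be disconnected, and the flow can leave it immediately. For $r=1$, on the other hand, the axioms impose sharp restrictions on every ideal.

Sections 2 and 3 contain the definitions, and the results are stated at the end of Section 3. Section 4 treats $r=1$. Our main tool, an embedding theorem, is proved in Section 5 and applied in Sections 6 and 7.

The embedding theorem develops earlier level-by-level constructions. These are the reflection extension described in [St], the crowns used by J. Lewis [L], the projective planes which Stanley and F. Zanello [SZ] place in the lowest ranks, and the replacement of blocks in [DDSWY]. The Poulsen simplex is discussed as a possible answer to the boundary problem for graded graphs by A. Vershik [V1].

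The constructions need $r$ to be large. For $r=1$, the case on which [GK] concentrates, we do not settle the question about the flow.

## §2. Differential posets

### Basic definitions

By a *graded graph* we mean a graph $\Gamma=\bigcup_{n\ge0}\Gamma_n$ with finite levels, in which edges are simple and join consecutive levels. We require that $\Gamma_0=\{\varnothing\}$ and that every other vertex has a predecessor. We write $|v|$ for the rank of $v$, and $\overline v$, $\underline v$ for its sets of successors and predecessors. The number of increasing paths from $u$ to $v$ is $d(u,v)$, and $d(v)=d(\varnothing,v)$. We write $u\le v$ if $d(u,v)>0$.

An *ideal* is a set of vertices closed under taking predecessors. Two distinct vertices are *siblings* if they have a common predecessor.

The graph is an *$r$-differential poset* if:

(D1) two distinct vertices have as many common successors as common predecessors;

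(D2) $|\overline v|=|\underline v|+r$ for every $v$.

The numbers in (D1) are then $0$ or $1$ [St]. The operators $Uv=\sum_{w\in\overline v}w$ and $Dv=\sum_{u\in\underline v}u$ satisfy $DU-UD=rI$, hence

$$DU^m=U^mD+rm\,U^{m-1}.\tag{2.1}$$

In particular,

$$\sum_{w\in\overline v}d(w)=r(|v|+1)\,d(v).\tag{2.2}$$

### Adding a level

Suppose the levels $\Gamma_0,\dots,\Gamma_n$ are given, with $n\ge1$. Assume that (D1) and (D2) hold in ranks below $n$, and that no two vertices have two common predecessors.

**Definition.** A family of subsets of $\Gamma_n$, called *lines*, is *admissible* if:

(i) each line consists of at least two vertices, pairwise siblings;

(ii) each pair of siblings lies on exactly one line;

(iii) each $x\in\Gamma_n$ lies on at most $|\underline x|+r$ lines.

Given such a family, form $\Gamma_{n+1}$ as follows. For each line, take one vertex whose predecessors are the points of that line; we identify the vertex with the line. Then give each $x$ enough *leaves*, that is, successors whose only predecessor is $x$, to satisfy (D2).

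Now (D1) and (D2) hold in rank $n$, and two lines share at most one point. The step can therefore be repeated. Starting from $|\Gamma_1|=r$, any sequence of admissible families produces an $r$-differential poset.

When the whole set $\overline u$ is used as a line, we say that $u$ is *reflected*, and denote the resulting vertex by $\hat u$. Reflecting every vertex gives the Fibonacci lattices.

## §3. Harmonic functions and traces

### The Martin boundary

Let $\mathcal H(\Gamma)$ be the set of functions $\varphi\ge0$ on $\Gamma$ with $\varphi(\varnothing)=1$ and

$$\varphi(v)=\sum_{w\in\overline v}\varphi(w)\qquad(v\in\Gamma).$$

We give it the topology of pointwise convergence. Its elements are the *harmonic functions*, and its extreme points are called *indecomposable*.

The *Martin boundary* $E(\Gamma)\subset\mathcal H(\Gamma)$ consists of the pointwise limits of the functions $d(\,\cdot\,,w)/d(w)$ as $|w|\to\infty$. It is compact and contains all indecomposable functions.

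If $\Gamma$ has no maximal vertices, it is the Bratteli diagram of a locally semisimple algebra $A(\Gamma)$, and $\mathcal H(\Gamma)$ is the simplex of traces of this algebra. See [GK, §3] for these facts.

The quotients of $A(\Gamma)$ are the algebras $A(Q)$, where $Q$ is an ideal without maximal vertices [Br]. Extension by zero identifies $\mathcal H(Q)$ with a closed face of $\mathcal H(\Gamma)$. By König's lemma, every infinite ideal contains a non-empty one without maximal vertices. Thus the simple quotients correspond to the minimal infinite ideals.

### The contraction flow

Let $\Gamma$ be $r$-differential. For $\varphi\in\mathcal H(\Gamma)$, $0\le\tau\le1$ and $|v|=n$, put

$$C_\tau(\varphi)(v)=\sum_{k=0}^n\frac{\tau^k(1-\tau)^{n-k}}{r^{n-k}(n-k)!}\sum_{|u|=k}\varphi(u)\,d(u,v).\tag{3.1}$$

For $r=1$ this is [GK, (4.4)]. It is harmonic for every $r$, by (2.1). The flow joins $C_1(\varphi)=\varphi$ to the Plancherel function $C_0(\varphi)(v)=d(v)/(r^nn!)$. The *Plancherel measure* on $\Gamma_n$ has weights $d(v)^2/(r^nn!)$.

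### The main results

Consider the following condition on a graded graph.

(M) Two distinct vertices have at most one common successor, and they have one only if they are siblings.

Every ideal of a differential poset satisfies (M). For graphs of bounded degree there is no other restriction.

**Theorem 3.1.** *Let $Q$ be a graded graph satisfying (M), in which each vertex has at most $\Delta$ successors and at most $\Delta$ predecessors, where $\Delta\ge2$. Then for every $r\ge7\Delta^2$, the graph $Q$ is an ideal of an $r$-differential poset.*

The *Poulsen simplex* is the unique non-trivial metrizable Choquet simplex whose extreme points are dense [LOS].

**Theorem 3.2.** *For every $r\ge112$ there is an $r$-differential poset $\Gamma$ with the following properties.*

(a) *Every non-empty metrizable Choquet simplex is affinely homeomorphic to the trace simplex of a simple quotient of $A(\Gamma)$.*

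(b) *The simplex $\mathcal H(\Gamma)$ has a closed face which is a Poulsen simplex, and this entire face lies in the Martin boundary.*

**Theorem 3.3.** *For every even $r\ge252$ there is an $r$-differential poset whose Martin boundary $E$ has a non-empty proper open and closed subset $E_0$ such that*

$$C_\tau(\varphi)\notin E\qquad\text{for all }\varphi\in E_0,\ 0<\tau<1.$$

Let $u_k(n)$ be the number of permutations of $n$ letters with no increasing subsequence of length $k+1$. Such a permutation is a union of $k$ decreasing subsequences, so $u_k(n)\le k^{2n}$.

**Theorem 3.4.** *Let $\Gamma$ be any 1-differential poset, and let $Q$ be an ideal which misses some vertex of rank $k+1$. Then for all $n\ge1$,*

$$|Q_n|\le\sum_{i=0}^{k-1}\binom{n-1}{i},\qquad\sum_{v\in Q_n}d(v)^2\le u_k(n).\tag{3.2}$$

*Moreover, every simple quotient of $A(\Gamma)$ has only finitely many extreme traces.*

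Consider the ideal of Young diagrams with at most $k$ columns. Its levels have size of order $n^{k-1}$, and the second inequality is an equality by Schensted's theorem [Sch]. For $\mathbb Y$, polynomial and exponential bounds of this kind are familiar from the theory of polynomial identities [BR].

## §4. Ideals of 1-differential posets

In this section $r=1$. The idea is that (D2) gives each vertex only one spare successor, and that most vertices of a proper ideal must use it to leave the ideal.

**Lemma 4.1.** *If $x\le v$ and $y\in\overline x$, then $v$ has a successor $w\ge y$.*

*Proof.* Take a path $x=v_0,\dots,v_m=v$. We construct $w_i\in\overline{v_i}$ with $w_i\ge y$, starting from $w_0=y$. If $w_i\ne v_{i+1}$, these two vertices are siblings, and we let $w_{i+1}$ be their common successor. Otherwise any successor of $v_{i+1}$ will do. ∎

*Proof of Theorem 3.4.* Choose an infinite path $\varnothing=y_0,y_1,\dots$ with $y_{k+1}\notin Q$. Put

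$$\ell(v)=\max\{i:y_i\le v\},\qquad I^j=\{v:\ell(v)\le j\}.$$

The sets $I^j$ are ideals, $I^0=\{\varnothing\}$, and $Q\subset I^k$. By Lemma 4.1, each $v$ has a successor $v^*$ with $\ell(v^*)>\ell(v)$.

Fix $j\ge1$, and let $e_n=\sum_{v\in I^j_n}|\underline v|$ be the number of edges of $I^j$ between ranks $n-1$ and $n$. A vertex $v\in I^j\setminus I^{j-1}$ has at most $|\underline v|$ successors in $I^j$, because $v^*\notin I^j$. Hence $e_{n+1}\le e_n+|I^{j-1}_n|$, and for $n\ge1$,

$$|I^j_n|\le e_n\le1+\sum_{m=1}^{n-1}|I^{j-1}_m|.$$

The first inequality in (3.2) follows by induction on $j$.

For the second, apply Fomin's correspondence (see the Appendix) with the successors $v^*$ just chosen. Let $g$ be the growth diagram of a permutation $\sigma$. The function $\ell\circ g$ is weakly increasing in both coordinates, and

$$\ell\big(g(i,\sigma(i))\big)>\ell\big(g(i-1,\sigma(i)-1)\big).$$

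So $\ell(g(n,n))$ is at least the length of any increasing subsequence of $\sigma$. Each $v\in\Gamma_n$ equals $g(n,n)$ for exactly $d(v)^2$ permutations. This proves the second inequality.

For the last assertion, we first note that $\Gamma$ has a proper infinite ideal. Suppose $v$ has a single predecessor $u$, and $|\underline u|\le1$. Then $v$ has two successors and at most one sibling, so one of these successors is a leaf. Starting in rank 1 and repeating, we obtain an infinite path which is an ideal. It is proper because $|\Gamma_2|=2$.

Now let $J$ be a minimal infinite ideal, so that $J\ne\Gamma$. Choose $x\in J$ with a successor $y\notin J$. The ideal $\{v\in J:v\not\ge x\}$ is smaller than $J$, hence finite. By Lemma 4.1, all other vertices of $J$ have a successor outside $J$. The number of edges of $J$ between consecutive levels is therefore eventually non-increasing, and the sizes $|J_n|$ are bounded.

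A harmonic function is determined below rank $n$ by its values in rank $n$. Thus the simplex $\mathcal H(J)$ has finite dimension. ∎

**Corollary 4.2.** *Let $0<\varepsilon<2$. In any 1-differential poset, a Plancherel random vertex of rank $n$ lies above every vertex of rank at most $(2-\varepsilon)\sqrt n$, with probability tending to 1. The constant 2 cannot be increased.*

*Proof.* Put $m=\lfloor(2-\varepsilon)\sqrt n\rfloor$. There are at most $\sum_{|v|=m}d(v)^2=m!$ vertices of rank $m$. By (3.2), the probability of failure is at most $m!\,u_{m-1}(n)/n!$. The lower tail estimate of [DZ] gives $u_{m-1}(n)/n!\le e^{-cn}$ for some $c>0$ and all large $n$. So this probability tends to zero.

In $\mathbb Y$, the first row of a Plancherel random diagram has length $(2+o(1))\sqrt n$ in probability [VK1]. ∎

## §5. The embedding theorem

We reflect all vertices outside $Q$. For $u\in Q$ we cut $\overline u$ into lines by means of a projective plane. This puts each point on only $O(\sqrt r)$ additional lines, while $r$ are allowed.

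*Proof of Theorem 3.1.* By Bertrand's postulate there is a prime $p$ with $\sqrt{r+\Delta}\le p\le2\sqrt{r+\Delta}$. Since $\Delta^2\le r/7$ and $\Delta\le r/14$, we have $\Delta p\le0.8\,r$. Hence

$$p\ge\Delta,\qquad2p\le r,\qquad\Delta(p+\Delta)\le r.\tag{5.1}$$

We construct $\Gamma$ as in Section 2, maintaining two properties:

- each vertex of $Q$ has the same predecessors in $\Gamma$ as in $Q$;
- each vertex outside $Q$ has at most two predecessors in $Q$.

Begin with any set $\Gamma_1\supset Q_1$ of size $r$. Suppose that the levels up to $n$ have been built.

For $u\in Q_{n-1}$, we have $|\overline u\cap Q|\le p$ and $|\overline u\setminus Q|\le r+\Delta\le p^2$. We may therefore place $\overline u$ in the projective plane over $\mathbb F_p$, with $\overline u\cap Q$ on the line at infinity and $\overline u\setminus Q$ off it. Take the following lines in $\Gamma_n$:

(a) the sets $\overline u$ for $u\in\Gamma_{n-1}\setminus Q$;

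(b) the sets $\underline w$ for $w\in Q_{n+1}$ with $|\underline w|\ge2$;

(c) the pairs of siblings in $Q_n$ with no common successor in $Q$;

(d) for each $u\in Q_{n-1}$, the intersections of $\overline u$ with the lines of its plane other than the line at infinity, whenever they have at least two points.

By (M), the sets (b) consist of siblings, and (b) and (c) together cover each pair of siblings in $Q_n$ exactly once. No set of type (a) or (d) contains two points of $Q$. Any other pair of siblings has a unique common predecessor $u$. It is covered exactly once, by (a) if $u\notin Q$ and by (d) if $u\in Q$.

It remains to count lines through a point. A vertex $x\notin Q$ lies on one line for each predecessor outside $Q$, and on at most $p+1$ lines for each predecessor in $Q$. The total is at most $|\underline x|+2p\le|\underline x|+r$.

A vertex $x\in Q$ lies on at most $\Delta p$ lines of type (d) and at most $\Delta(\Delta-1)$ of type (c). It also has at most $\Delta$ successors in $Q$, each of which is either a line of type (b) or has $x$ as its only predecessor. By (5.1) these numbers add up to at most $r$.

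So the family is admissible, and there are enough leaves to represent the vertices of $Q_{n+1}$ with one predecessor. A new vertex outside $Q$ has two predecessors in $Q$ if it is of type (c), and at most one otherwise. This completes the induction. ∎

## §6. A universal differential poset

### The graph of a subshift

Let $X_0\subset\{0,1\}^{\mathbb Z}$ be a non-empty subshift. Replace each symbol $\epsilon$ by the block $ab\epsilon$, and let $X\subset\{a,b,0,1\}^{\mathbb Z}$ consist of all shifts of the resulting sequences.

The subshift $X$ is a tower of constant height 3 over $X_0$. Hence the simplices $M(X)$ and $M(X_0)$ of invariant probability measures are affinely homeomorphic, and $X$ is minimal if $X_0$ is.

Let $W(X)$ be the graded graph whose vertices of rank $n$ are the words of length $n$ occurring in $X$. The predecessors of a word are obtained by deleting its first or its last letter. Each one-letter word is joined to the empty word by a single edge. Similar graphs of words occur in the study of random walks in random scenery; see [V2].

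**Lemma 6.1.** *The graph $W(X)$ satisfies the hypotheses of Theorem 3.1 with $\Delta=4$.*

*Proof.* A non-empty word has at most two extensions on each side, and the empty word has at most four successors.

Give a non-empty word the phase $0$, $1$ or $2$ in $\mathbb Z/3$, according as it begins with $a$, with $b$, or with a digit. If distinct words $x,y$ have a common successor $w$, then one is its prefix and the other is its suffix. The phase of the suffix exceeds that of the prefix by 1. This decides which is which, and so determines $w$. Their overlap is a common predecessor. ∎

The phases also show that a word of length at least two has two distinct predecessors.

**Proposition 6.2.** *For $\mu\in M(X)$ put $\varphi_\mu(\varnothing)=1$, and $\varphi_\mu(w)=2^{1-|w|}\mu[w]$ for $w\ne\varnothing$, where $[w]$ is the cylinder of $w$. Then $\mu\mapsto\varphi_\mu$ is an affine homeomorphism of $M(X)$ onto $\mathcal H(W(X))$.*

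*Proof.* The left extensions of a non-empty word $w$ have total measure $\mu[w]$, and so do its right extensions. Hence $\varphi_\mu$ is harmonic. The map is affine, continuous and injective, and its domain is compact. It remains to prove surjectivity.

Let $\varphi$ be harmonic, and put $m_n(w)=2^{n-1}\varphi(w)$ for $|w|=n\ge1$. Let $L$ and $R$ be the commuting operators on measures induced by deleting the leftmost and the rightmost letter. Harmonicity says that $m_n=\frac12(L+R)m_{n+1}$. In particular, each $m_n$ is a probability measure.

For $n\ge2$ and every $N$,

$$(L-R)m_n=2^{-N}\sum_{i=0}^{N+1}\left[\binom N{i-1}-\binom Ni\right]L^iR^{N+1-i}m_{n+N}.$$

The $\ell^1$-norm of the right side is at most $2^{1-N}\binom N{\lfloor N/2\rfloor}$, which tends to zero. Therefore $Lm_n=Rm_n=m_{n-1}$. By Kolmogorov's theorem, the $m_n$ are the marginals of an invariant measure on $X$. ∎

### Proof of Theorem 3.2

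Let $W$ be the graph obtained from the full shift $\{0,1\}^{\mathbb Z}$. By Lemma 6.1 and Theorem 3.1, it is an ideal of an $r$-differential poset $\Gamma$ for every $r\ge7\cdot4^2=112$. Each $W(X)$ is an ideal of $W$ without maximal vertices. So $A(W(X))$ is a quotient of $A(\Gamma)$, and its trace simplex is $M(X_0)$.

Downarowicz [Do] proved that every non-empty metrizable Choquet simplex is affinely homeomorphic to $M(X_0)$ for some minimal binary subshift $X_0$. For such $X_0$, each word of $X$ occurs in all sufficiently long words of $X$. Hence $W(X)$ is a minimal infinite ideal, and the quotient is simple. This proves (a).

The ergodic measures of the full shift are dense among its invariant measures [Si]. Thus the face $\mathcal H(W)$ is a Poulsen simplex. Its extreme points are extreme in $\mathcal H(\Gamma)$, so they lie in the closed set $E(\Gamma)$. This proves (b). ∎

## §7. A disconnected Martin boundary

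Fix an even number $r=2s\ge252$. We shall attach to each vertex a point of the plane, which leaves and reflections can only move toward the origin. We first arrange that these points accumulate only on a discrete family of rays and on the axes. A local modification then creates one further, isolated, limit point.

### The ideal $Q$

Start with the Pascal graph $\{(i,j):i,j\ge0\}$ and add the following vertices:

- for every $m\ge1$, four vertices of rank $2m+1$, each with the single predecessor $(2m,0)$ and the single successor $(2m+2,0)$;
- a vertex $b_1$ with the single predecessor $(1,0)$ and no successors;
- the mirror images of all these along the other axis, that of $b_1$ being $b_2$.

The resulting graph $Q$ satisfies the hypotheses of Theorem 3.1 with $\Delta=6$.

In any $r$-differential poset containing $Q$ as an ideal, put

$$F_1(v)=d((2,0),v)-d(b_1,v),\qquad F_2(v)=d((0,2),v)-d(b_2,v),$$

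$$G(v)=\big(F_1(v),F_2(v),d(v)\big),\qquad f(v)=\frac{\big(F_1(v),F_2(v)\big)}{d(v)}\in\mathbb Q^2.$$

Clearly $|F_1|,|F_2|\le d$, and

$$G(w)=\sum_{v\in\underline w}G(v)\qquad(|w|\ge3).\tag{7.1}$$

The vectors $(2,0)-b_1$ and $(0,2)-b_2$ are killed by $D$. So (2.1) gives

$$\sum_{w\in\overline v}F_a(w)=r(|v|-1)F_a(v),\qquad a=1,2.\tag{7.2}$$

Set $\alpha=1/\sqrt5$, $\beta=1-\alpha$ and $\theta=\beta/\alpha=\sqrt5-1$. Define the central zone

$$Z=\{(i,j):i,j\ge2,\ |i-j|\le(i+j)/20\}.$$

**Lemma 7.1.** (a) *Uniformly for $v=(i,j)\in Z$, as $|v|\to\infty$,*

$$F_1(v)\sim A\alpha^{-i}\beta^{-j},\qquad F_2(v)\sim A\alpha^{-j}\beta^{-i},\qquad d(v)\sim F_1(v)+F_2(v),$$

*where $A>0$ is a constant.*

(b) *For $v=(i,j)$ with $i\ge j$, we have $d((0,1),v)=O(\theta^{j-i}d(v))$.*

*Proof.* For $l\ge2$, the number of paths from $(2,0)$ to $(l,0)$ is

$$5^{\lfloor l/2\rfloor-1}=\alpha^{-l}\big(A+(-1)^lB\big),$$

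where $A+B=1/5$ and $A-B=5^{-3/2}$. Sort the paths to $(i,j)$, $j\ge1$, by the point $(i-m,0)$ at which they leave the axis. This gives

$$\alpha^i\beta^jF_1(i,j)=\sum_{m=0}^{i-2}\big(A+(-1)^{i-m}B\big)\pi_j(m),\qquad\pi_j(m)=\binom{m+j-1}m\alpha^m\beta^j.$$

Here $\pi_j$ is the law of a sum of $j$ independent geometric variables of mean $1/\theta<0.81$. Its alternating sum is $(\beta/(1+\alpha))^j$, which tends to zero. By the law of large numbers, the right side tends to $A$ as $j\to\infty$, uniformly for $i\ge0.9j$. This range contains $Z$. The formula for $F_2$ follows by symmetry.

The remaining paths to $v$ pass through $(1,1)$, and there are at most $2^{|v|}$ of them. They are negligible because $\alpha\beta<1/4$. This proves (a).

The same decomposition along the other axis gives $d((0,1),v)\le\alpha^{-j}\beta^{-i}$. For $i\ge\max(j,2)$ we also have $d(v)\ge c\,\alpha^{-i}\beta^{-j}$ with a constant $c>0$. For large $j$ this was just shown, and for bounded $j$ it follows from $d(v)\ge d((i,0))$. This proves (b). ∎

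By (a), the values of $d$ at neighbouring vertices of $Z$ have bounded ratio.

### The lines over the central zone

We follow the construction of Section 5 with two changes. The first replaces the lines of type (d) for $u=(i,j)\in Z$.

Such a vertex has exactly $r$ successors outside $Q$. Label them $p_k(u),q_k(u)$, with $k\in\mathbb Z/s$. Use the triples

$$\{(i+1,j),\,p_k(u),\,q_k(u)\},\qquad\{(i,j+1),\,p_k(u),\,q_{k+1}(u)\},\tag{7.3}$$

together with all pairs in $\overline u\setminus Q$ not contained in these triples.

The family remains admissible. Lines of type (c) contain no vertex $(i,j)$ with $i,j\ge2$. So a point of $\overline u\setminus Q$ has no predecessor in $Q$ other than $u$, and it lies on $r-1$ lines inside $\overline u$. A point of $\overline u\cap Q$ lies on two lines of type (b), and on at most $\max(s,p)=s$ further lines for each of its two predecessors.

If both predecessors of $v\in Z$ lie in $Z$, then $\overline v\setminus Q$ consists of exactly the $2s$ triples through $v$. For such $v$ we fix the labels as follows: the first triple in (7.3) is $p_k(i+1,j)$, and the second is $q_k(i,j+1)$. For other vertices of $Z$ the labels are arbitrary.

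For $v=(i,j)$ write $v_p=(i-1,j)$ and $v_q=(i,j-1)$.

**Lemma 7.2.** *Uniformly for $v=(i,j)$ of large rank $n$ with $|i-j|\le n/30$, and for all $k$,*

$$G(p_k(v))=2n\,G(v_p)+O(d(v)),\qquad G(q_k(v))=2n\,G(v_q)+O(d(v)).$$

*Proof.* Let $\Phi$ be one of the coordinates of $G$. By (7.1),

$$\Phi(p_k(v))=\Phi(v)+\Phi(p_k(v_p))+\Phi(q_k(v_p)),$$

$$\Phi(q_k(v))=\Phi(v)+\Phi(p_k(v_q))+\Phi(q_{k+1}(v_q)).$$

Sum over $k$ and apply (2.2) or (7.2) at $v_p$ and $v_q$. Since $r/s=2$, this proves the assertion for the averages over $k$. It remains to bound the other Fourier coefficients.

Let $\zeta\ne1$ be an $s$th root of unity. For a letter $x\in\{p,q\}$ put $T(v,x)=\sum_k\zeta^{-k}\Phi(x_k(v))$. Then

$$T(v,p)=T(v_p,p)+T(v_p,q),\qquad T(v,q)=T(v_q,p)+\zeta\,T(v_q,q).$$

The positive function $h(v,x)=d(v_x)$ satisfies the same recurrence with $\zeta$ replaced by 1.

Iterate five times. This expresses $T(v,x)$ as a sum over the words $xx_1\dots x_5$ in the letters $p,q$. The term of a word is $\zeta^\nu T(v',x_5)$, where $\nu$ counts the occurrences of $qq$, and $v'$ is reached from $v$ by the steps $x,x_1,\dots,x_4$.

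The words $x\,pqqpp$ and $x\,pqpqp$ give the same $T(v',p)$, with coefficients $\zeta$ and $1$. Now $|1+\zeta|<2$, and $h(v',p)/h(v,x)$ is bounded below. Hence $|T|/h$ at $v$ is at most $1-\delta$ times its maximum over the vertices five steps below $v$, for a constant $\delta>0$.

For large $n$, a descent of $n/100$ steps from $v$ stays among vertices with both predecessors in $Z$. By (2.2), $|T|/h=O(n)$ at all of them. So $|T(v,x)|/h(v,x)$ is exponentially small in $n$, and Fourier inversion finishes the proof. ∎

### The special vertices

The second change concerns a few vertices $u\notin Q$. Instead of reflecting $u$, we cut $\overline u$ in one of two ways:

- *into pairs*, using all its two-element subsets;
- *into a pencil at $o\in\overline u$*, using the pairs through $o$ and the long line $\overline u\setminus\{o\}$.

If $|\underline u|\le2$, either choice puts each point on at most $r$ additional lines.

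For every $m\ge4$ let $v=(3m,3m)$, of rank $n=6m$. In this subsection write $p=p_1(v)$ and $q=q_3(v)$, so that $z=\{p,q\}$ is a vertex of rank $n+2$. Perform five cuts on consecutive levels.

1. Cut $\overline z$ into pairs. Fix a leaf $z'$ of $z$, and let $x=\{\hat p,z'\}$ and $y=\{\hat q,z'\}$.
2. Cut $\overline{z'}$ into pairs. Let $t=\{x,y\}$. The vertex $x$ lies on $r+1$ lines, so it has one leaf $x'$.
3. Cut $\overline x$ into a pencil at $x'$. Let $c_m=\{x',t\}$.
4. Cut $\overline t$ into a pencil at $c_m$.
5. Cut $\overline{c_m}$ into pairs.

The five cut vertices have ranks $n+2,\dots,n+6$, so at most one cut is made on each level. Each of them has at most two predecessors.

If a vertex outside $Q$ has no predecessor in $Q$, the same holds for its successors, by (D1). This applies to $z$, and hence to everything above it. So the points affected by a cut have all their other predecessors reflected, and the families remain admissible.

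This completes the definition of the $r$-differential poset $\Gamma$. We call the vertices $c_m$ *special*. After step 4, $c_m$ lies on $r+2$ lines. Thus **a special vertex has no leaves and is not reflected.**

Put $P=G(p)$, $R=G(q)$ and $N=rn$. By Lemmas 7.1 and 7.2, up to a common positive factor and a relative error $o(1)$,

$$P=(1,\theta,1+\theta),\qquad R=(\theta,1,1+\theta).\tag{7.4}$$

A leaf inherits the value of $G$. At these ranks a reflection multiplies it by $N$, up to a relative error $o(1)$. To the same accuracy, the successors of the cut vertices have the following values.

| Cut vertex | Values of $G$ on its successors |
|---|---|
| $z$ | $NP$ at $\hat p$; $NR$ at $\hat q$; $P+R$ at $r$ leaves |
| $z'$ | $NP$ at $x$; $NR$ at $y$; $2(P+R)$ at $r-1$ pairs of leaves |
| $x$ | $N^2P$ at the reflection of $\hat p$; $N(P+R)$ at $t$; $NP$ at $x'$ and $r-1$ others |
| $t$ | $N(2P+R)$ at $c_m$; $N^2P$ at the long line of step 3; $N^2R$ at $\hat y$; $N(P+R)$ at $r-1$ leaves |
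| $c_m$ | $N^2P$ at the reflection of $x'$ and at one pair; $N^2R$ at one pair; $N(3P+2R)$ at $r-1$ pairs |

Summing over the lines of each cut, we obtain the following.

**Lemma 7.3.** *As $m\to\infty$,*

$$f(c_m)\to f^*=\frac{(2+\theta,\ 1+2\theta)}{3+3\theta}.$$

*For every other line made in steps 1–5, the vector $G$ is asymptotically proportional to one of $P$, $R$, $P+R$, $3P+2R$.* ∎

### The limit directions

Let $\mathcal K\subset\mathbb R^2$ be the union of the two coordinate axes and the rays spanned by the vectors $(\kappa,1)$, where

$$\kappa\in\{\theta^a:a\in\mathbb Z\}\cup\left\{\frac{3+2\theta}{2+3\theta}\right\}.$$

This set is closed and invariant under multiplication by non-negative scalars.

The ratio of the coordinates of $f^*$ is $(2+\theta)/(1+2\theta)$. It is irrational, lies strictly between $\theta^{-1}$ and 1, and differs from $(3+2\theta)/(2+3\theta)$. So $f^*$ lies neither in $\mathcal K$ nor on a line spanned by a rational vector.

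**Proposition 7.4.** *The closure $S$ of the set $\{f(w):w\text{ not special}\}$ contains no positive multiple of $f^*$.*

*Proof.* Call a vertex *derived* if it has rank at least 3, lies outside $Q$, and is a leaf or a reflection. Call it *basic* if it is neither derived nor special. We claim that

$$\operatorname{dist}(f(w),\mathcal K)\to0\quad\text{as }|w|\to\infty\text{ through basic vertices.}\tag{7.5}$$

For $w\in Q$ this follows from Lemma 7.1; the added vertices along an axis have $F_1=0$ or $F_2=0$. For the lines made in steps 1–5 it follows from Lemma 7.3 and (7.4). Any other basic vertex of large rank is a line contained in $\overline u$ for some $u\in Q$. Put $n=|u|$.

Suppose $u=(i,j)$ with $|i-j|\le n/40$. Then $w$ is a triple (7.3) or a pair in $\overline u\setminus Q$. By Lemma 7.2, $f(w)$ is within $o(1)$ of $f(u)$, $f(u_p)$ or $f(u_q)$.

Otherwise, by symmetry, we may assume that $i-j>n/40$ or that $u$ is an added vertex along the first axis. Then $d((0,1),u)/d(u)$ is zero or exponentially small, by Lemma 7.1(b). For $b\in\{(0,2),b_2\}$, formula (2.1) gives

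$$\sum_{o\in\overline u}d(b,o)=d((0,1),u)+r(n-1)\,d(b,u)\le rn\,d((0,1),u).$$

Hence $|F_2(w)|=o(d(u))$, while $d(w)\ge d(u)$. So $f(w)$ approaches a coordinate axis, and (7.5) is proved.

If a derived vertex $w$ is a leaf of $u$, then $f(w)=f(u)$. If $w=\hat u$, then (2.2) and (7.2) give

$$f(w)=\frac{|u|-1}{|u|+1}\,f(u).$$

In neither case is $u$ special. By induction, every non-special $w$ has $f(w)=\lambda f(w_0)$ for some basic $w_0$ and some $0\le\lambda\le1$.

Fix $\varepsilon>0$. By (7.5), only finitely many basic vertices $w_0$ have $\operatorname{dist}(f(w_0),\mathcal K)>\varepsilon$. Hence $S$ lies in the union of the closed $\varepsilon$-neighbourhood of $\mathcal K$ and finitely many lines spanned by rational vectors. A given positive multiple of $f^*$ is outside this union when $\varepsilon$ is small. ∎

### Proof of Theorem 3.3

For a harmonic function $\varphi$ put

$$f(\varphi)=\big(\varphi((2,0))-\varphi(b_1),\ \varphi((0,2))-\varphi(b_2)\big).$$

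This map is continuous. If $d(\,\cdot\,,w_k)/d(w_k)\to\varphi$, then $f(w_k)\to f(\varphi)$. By Lemma 7.3,

$$f(E)\subset S\cup\{f^*\}.\tag{7.6}$$

Let $E_0=\{\varphi\in E:f(\varphi)=f^*\}$. Since $S$ is closed and misses $f^*$, this set is open and closed in $E$. It contains the limit points of the sequence $c_m$, which exist by compactness. It does not contain the limit points of the sequence $(i,0)$, for which $f=(1,0)$.

The vertices $(2,0)$ and $b_1$ have the same predecessors, and so do $(0,2)$ and $b_2$. Hence (3.1) gives $f(C_\tau(\varphi))=\tau^2f(\varphi)$. For $\varphi\in E_0$ and $0<\tau<1$, the point $\tau^2f^*$ is outside $S\cup\{f^*\}$ by Proposition 7.4. By (7.6), $C_\tau(\varphi)\notin E$. ∎

## §8. Concluding remarks

Theorems 3.2 and 3.4 show that the value of $r$ matters for the theory of traces. For $r=1$ the trace simplex of a simple quotient is finite dimensional, while for large $r$ it is arbitrary. We have not tried to optimize the constants 112 and 252, and we do not know where the change occurs.

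The embedding theorem is false for $r=1$. Indeed, the graph $W$ of Section 6 grows exponentially, which Theorem 3.4 forbids for a proper ideal. An example like that of Section 7 with $r=1$ would therefore need a different construction.

Theorem 3.3 concerns the full Martin boundary. We do not know whether $C_\tau$ always takes indecomposable harmonic functions to indecomposable ones.

## Appendix

We state the form of Fomin's correspondence [F2] used in Section 4. Let $\Gamma$ be 1-differential. For each vertex $v$ choose any successor $v^*$ and any bijection $\rho_v:\underline v\to\overline v\setminus\{v^*\}$.

The *growth diagram* of a permutation $\sigma$ of $\{1,\dots,n\}$ is a map $g:\{0,\dots,n\}^2\to\Gamma$, equal to $\varnothing$ when either coordinate is 0. Given $t=g(i-1,j-1)$, $x=g(i,j-1)$ and $y=g(i-1,j)$, the value $g(i,j)$ is defined by the first applicable rule:

1. if $j=\sigma(i)$, it is $t^*$ (in this case $x=y=t$);
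2. if $x=t$, it is $y$, and if $y=t$, it is $x$;
3. if $x\ne y$, it is their common successor;
4. if $x=y$, it is $\rho_x(t)$.

**Theorem** (Fomin). *The map $g$ is order preserving. Sending $\sigma$ to the pair of paths $g(\,\cdot\,,n)$, $g(n,\,\cdot\,)$ is a bijection from permutations onto pairs of paths from $\varnothing$ to a common vertex of rank $n$.*
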